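\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{All complex limits of a quaternary of means of four terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F55 (Primary), 33C65 (Secondary)}
\keywords{Arithmetic-geometric mean, theta constants, ball quotients, the Lauricella hypergeometric series.}

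\begin{document}
\begin{abstract}
We iterate the four means of Kato and Matsumoto from arbitrary complex initial terms, with arbitrary choices of the square roots. Every such sequence converges. We determine all the limits: the non-zero ones are the inverse squares of the periods attached to the primitive isotropic vectors in one congruence class of a Gaussian lattice. This extends the theta formula of Matsumoto and Nakano from ordered positive terms to the full analogue of Gauss's theorem on the complex arithmetic-geometric mean. We also express the largest modulus of a limit by a distance in a flat metric on the sphere. In contrast to Gauss's case, the largest limit may require a wrong choice of square roots, but we prove that this can occur only at the first step.
\end{abstract}
\maketitle

\section{Introduction}
We begin with what is known about the iteration $(a,b)\mapsto(\frac{a+b}2,\sqrt{ab})$ over the complex numbers. A square root has to be chosen at each step, and the choice is called right if the ratio of the two new terms has non-negative real part. Let $M_{\rm G}(a,b)$ be the limit obtained from right choices. C.~F.~Gauss found that, for $|a|\ge|b|>0$ and $a\neq\pm b$, the non-zero limits $\mu$ of all possible sequences are given by
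\begin{equation}\label{eq:gauss}
\frac1\mu=\frac{d}{M_{\rm G}(a,b)}+\frac{ic}{M_{\rm G}(a+b,a-b)},\qquad (d,c)\equiv(1,0)\bmod 4,
\end{equation}
where $c,d$ are coprime integers; see \cite{Cox} for a proof. Moreover, the right choices give a limit of the largest modulus; see \cite{CT}. For Borchardt's mean, the complex limits and the choices of signs are studied in \cite{Dup} and \cite{Kie}.

Further means with hypergeometric limits were found by J.~M.~Borwein and P.~B.~Borwein \cite{BB}, and by K.~Koike and H.~Shiga \cite{KS}. In 2009, T.~Kato and K.~Matsumoto \cite{KM} considered the step from $\ba=(a_0,a_1,a_2,a_3)$ to $\ba'=(a_0',a_1',a_2',a_3')$ given by
\begin{equation}\label{eq:step}
\begin{aligned}
a_0'&=\frac{a_0+a_1+a_2+a_3}4,& a_1'^2&=\frac{(a_0+a_3)(a_1+a_2)}4,\\
a_2'^2&=\frac{(a_0+a_2)(a_1+a_3)}4,& a_3'^2&=\frac{(a_0+a_1)(a_2+a_3)}4.
\end{aligned}
\end{equation}
For $a_0\ge a_1\ge a_2\ge a_3>0$ and positive square roots, they proved that the common limit $\mu$ satisfies
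\begin{equation}\label{eq:KM}
\frac{a_0}{\mu}=F\Big(1-\frac{a_1^2}{a_0^2},1-\frac{a_2^2}{a_0^2},1-\frac{a_3^2}{a_0^2}\Big)^2.
\end{equation}
Here $F$ is the Lauricella function $F_D(\frac14,\frac14,\frac14,\frac14,1;x)$, that is,
\[
F(x)=\frac1{\sqrt2\pi}\int_1^\infty\frac{dz}{\sqrt[4]{z(z-1)(z-x_1)(z-x_2)(z-x_3)}},\qquad x\in(\C\setminus[1,\infty))^3 .
\]
Under the same hypotheses, the main theorem of K.~Matsumoto and R.~Nakano \cite{MN} states that
\begin{equation}\label{eq:MN}
\frac{a_0}{\mu}=\frac{\varGamma(3/4)^4}{\pi}\Big(\vartheta_{0000,0000}(\tau(v)^\sharp)^2+\vartheta_{1100,0000}(\tau(v)^\sharp)^2\Big),
\end{equation}
where $v$ is a period in the three-dimensional complex ball and $\tau(v)^\sharp$ lies in the Siegel upper half-space of degree four. Their Thomae-type formula has since been carried over to eight branch points in \cite{Nak}. Single-valued mean iterations on complex domains are treated in \cite{MO}. To our knowledge, the limits of \eqref{eq:step} for arbitrary choices of roots have not been determined.

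In this paper, we remove all hypotheses on the initial terms and on the square roots. Outside twelve lines in $\C^4$, where the answer is elementary, we attach a period vector $v$ to $\ba$. We show in Theorem~\ref{thm:all} that the non-zero limits are exactly the numbers
\[
\mu=(\xi_1v_1+\xi_2v_2+\xi_3v_3+\xi_4v_4)^{-2},
\]
where $\xi$ runs over the primitive vectors of $\Z[i]^4$ with
\begin{equation}\label{eq:Xi}
2\Re(\xi_1\bar\xi_2)+|\xi_3|^2+|\xi_4|^2=0,\qquad(\xi_1,\xi_2)\equiv(1,0)\bmod 2.
\end{equation}
This is the analogue of \eqref{eq:gauss}, and each of these limits satisfies \eqref{eq:MN} at a suitable point of the ball. In Theorem~\ref{thm:max} we find the largest modulus of a limit. The extremal property of the right choices turns out to be false for \eqref{eq:step}, but it holds from the second step on.

We outline the method. As in Cox's proof of \eqref{eq:gauss}, we lift sequences to the period domain. For this we use \eqref{eq:KM}, the uniformization of Deligne and Mostow \cite{DM}, and the theta identities of \cite{MN}. We lift the tail of a sequence near a cusp and then go backwards, since three reflections fixing the cusp realize all the signs that occur in reversing a step. To find the largest limit, we describe a Ford domain by shortest paths in the flat metrics used by Thurston \cite{Thu}. A wrong second choice would produce a convex plane curve, whose shape we show to be incompatible with an expansion of theta constants.

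\section{Complex Mean Sequences}
\begin{definition}
A \emph{successor} of $\ba\in\C^4$ is any solution $\ba'$ of \eqref{eq:step}. A \emph{mean sequence} is a sequence $(\ba^{(n)})_{n\ge0}$ in which each term is a successor of the preceding one. We call $\ba$ \emph{right} if $\Re(a_j\bar a_0)>0$ for $j=1,2,3$, and \emph{weakly right} if $\Re(a_j\bar a_0)\ge0$ for $j=1,2,3$. We put $\one=(1,1,1,1)$, and denote by $E$ the union of the four coordinate axes and the eight lines $\C(1,\pm1,\pm1,\pm1)$.
\end{definition}
In terms of the linear forms
\begin{align*}
h_0&=\tfrac14(a_0+a_1+a_2+a_3),& h_1&=\tfrac14(a_0-a_1-a_2+a_3),\\
h_2&=\tfrac14(a_0-a_1+a_2-a_3),& h_3&=\tfrac14(a_0+a_1-a_2-a_3),
\end{align*}
the step \eqref{eq:step} reads $a_0'=h_0$ and $a_j'^2=h_0^2-h_j^2$. We attach to $\ba$ the five points
\[
\tilde x(\ba)=(0,\ a_0^2-a_1^2,\ a_0^2-a_2^2,\ a_0^2-a_3^2,\ a_0^2).
\]
Then $\tilde x(\ba')=(0,h_1^2,h_2^2,h_3^2,h_0^2)$. For $a_0\ne0$ we also put $x(\ba)=(1-a_j^2/a_0^2)_{j=1,2,3}$.

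\begin{lemma}\label{lem:E}
We have $\ba\in E$ if and only if $\ba'\in E$. A mean sequence in $E$ is constant or tends to zero.
\end{lemma}
\begin{proof}
Four of the points $\tilde x(\ba)$ coincide exactly when $\ba\in E$. Hence $\ba'\in E$ exactly when $(h_0,\dots,h_3)\in E$, and the linear map $\ba\mapsto(h_0,\dots,h_3)$ permutes the twelve lines. If $\ba\in E\setminus\C\one$, then $\ba'$ lies on a coordinate axis, and each later step divides the norm by four.
\end{proof}

\begin{proposition}\label{prop:conv}
\begin{enumerate}
\item Every mean sequence converges to $\mu\one$ for some $\mu\in\C$, which we call its limit.
\item A right quadruple $\ba$ has exactly one weakly right successor. This successor is right and depends holomorphically on $\ba$. The resulting sequence has the limit $a_0/F(x(\ba))^2$.
\item The limit of a mean sequence is non-zero if and only if all but finitely many terms are right.
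\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\delta^2=|h_1|^2+|h_2|^2+|h_3|^2$. For the Euclidean norm we have $\|\ba\|^2=4|h_0|^2+4\delta^2$ and $\|\ba-h_0\one\|=2\delta$. Therefore
\[
\|\ba'\|^2\le4|h_0|^2+\delta^2=\|\ba\|^2-3\delta^2 .
\]
Along a mean sequence the norm decreases and $\sum\delta_n^2<\infty$. If the norm does not tend to zero, then $|a_0^{(n)}|$ has a positive limit and $a_j^{(n)}/a_0^{(n)}\to1$. From $a_0'-a_j'=h_j^2/(a_0'+a_j')$ we get $a_0^{(n+1)}-a_j^{(n+1)}=O(\delta_n^2)$. Hence $a_0^{(n+2)}-a_0^{(n+1)}=O(\delta_n^2)$, and the sequence converges.

(2) The numbers $a_0+a_3$ and $a_1+a_2$ lie in a common open half-plane bounded by a line through $0$. So their ratio has a square root $t$ with $\Re t>0$, and $a_1'/a_0'=\pm2/(t+t^{-1})$. The same applies to $a_2'$ and $a_3'$, which proves the first two assertions. The iterates are holomorphic and locally bounded on the connected set of right quadruples, so their limit $\mu$ is holomorphic. The identity $\mu F(x(\ba))^2=a_0$ now follows from \eqref{eq:KM} by analytic continuation.

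(3) This follows from (1) and the last identity.
\end{proof}

\section{The Period Lattice}
\subsection{Period vectors}
We use the coordinates of \cite{MN}. Let
\[
U=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus I_2,\qquad \cB=\{v\in\C^4\mid v^*Uv<0\},\qquad H(v)=-\frac{v^*Uv}{2|v_1|^2}.
\]
Elements of $\cB$ are columns. For rows we put $(\xi,\xi')=\xi U\xi'^*$, and call $\xi\ne0$ isotropic if $(\xi,\xi)=0$. An isotropic $\xi$ with $\xi_2=0$ is a multiple of $e_1=(1,0,0,0)$. For the other isotropic rows,
\begin{equation}\label{eq:re}
\Re\frac{\xi v}{\xi_2v_1}=-H(v)-\frac12\sum_{j=3,4}\Big|\frac{v_j}{v_1}-\frac{\bar\xi_j}{\bar\xi_2}\Big|^2<0 .
\end{equation}
Thus $\xi v\neq0$. By compactness, $|\xi v|\ge c\|\xi\|$ for all isotropic $\xi$, with $c>0$ locally uniform in $v$.

For real $x_0<\dots<x_4$, let $w$ be the branch of $\prod_j(z-x_j)^{1/4}$ on the upper half-plane that is positive on $(x_4,\infty)$. Put $f(t)=\frac1{\sqrt2\pi}\int_t^\infty dz/w$ and
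\[
r_1=(-1,0,-i,0),\quad r_2=\frac{(0,0,-1,i)}{1+i},\quad r_3=(0,0,0,-i),\quad r_4=\frac{(0,-1,i,-1)}{1+i}.
\]
We define $v$ by $r_kv=f(x_{k-1})-f(x_k)$ for $k=1,\dots,4$. This is the vector $(\int_{B_j}dz/w)_j$ of \cite[\S2]{MN} divided by $2\sqrt2\pi$, and it satisfies
\begin{equation}\label{eq:fv}
f(x_4)=v_1,\qquad f(x_0)=-\frac{v_2}{1+i},\qquad f(x_1)-f(x_0)=v_1+iv_3 .
\end{equation}
Its analytic continuations to a quintuple $\tilde x$ of distinct complex numbers are the \emph{period vectors} of $\tilde x$.

\begin{fact}[{\cite{DM,Yos}; see \cite[\S\S2.6, 2.7]{MN}}]\label{fact:DM}
The period vectors form a dense open subset of $\cB$. The half-turn of $x_{k-1}$ and $x_k$ replaces $v$ by $g_{k-1,k}v$, where
\[
\xi g_{k-1,k}=\xi-(1-i)(\xi,r_k)r_k .
\]
The monodromy group $\Gamma$ is generated by the full turns $s_{jk}=g_{j,k}^2$ $(0\le j<k\le4)$, where $g_{j,k}$ is the conjugate half-turn of $x_j$ and $x_k$. The quotient $\Gamma\backslash\cB/\C^\times$ has finite volume and exactly five cusps. The map $v\mapsto[x_4-x_0:\dots:x_4-x_3]$ extends to an isomorphism from its Baily--Borel compactification onto $\mathbb P^3$, and the cusps go to the five points at which four of the $x_j$ coincide.
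\end{fact}
Rotating $\tilde x$ once about the origin multiplies $v$ by $-i$, so $iI_4\in\Gamma$. We denote by $\hat\Gamma$ the group generated by the half-turns.

\subsection{Isotropic vectors}
A Gaussian integer is called even if it is divisible by $1+i$, and odd otherwise. The group $\hat\Gamma$ preserves the lattice
\[
L=\sum_{k=1}^4\Z[i]r_k=\{\xi\mid (1+i)\xi\in\Z[i]^4,\ \xi_1\in\Z[i],\ \xi_3-\xi_4\in\Z[i]\}.
\]
The rule $\cl(r_k)=\{k-1,k\}$ identifies $L/(1+i)L$ with the group of subsets of $\{0,\dots,4\}$ of even size, under symmetric difference. The half-turn $g_{j,k}$ acts on these classes as the transposition of $j$ and $k$, so $\Gamma$ acts trivially. From the coordinates of the $r_k$ we read off
\begin{equation}\label{eq:cl}
\cl(e_1)=\{0,1,2,3\},\qquad 0\in\cl(\xi)\iff\xi_1\text{ is odd},\qquad 4\in\cl(\xi)\iff\xi_2\notin\Z[i].
\end{equation}

\begin{lemma}\label{lem:arc}
Let $v$ be a period vector of $\tilde x$, and let $\gamma$ be a simple arc from $x_k$ to $\infty$ avoiding the other points. Then $\frac1{\sqrt2\pi}\int_\gamma dz/w=\xi v$ for some $\xi\in e_1\hat\Gamma$ with $\cl(\xi)=\{0,\dots,4\}\setminus\{k\}$.
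\end{lemma}
\begin{proof}
An isotopy of the plane carries the five points to real points, and $\gamma$ to the ray to the right of the largest one. Continue the first equality of \eqref{eq:fv} backwards along this motion.
\end{proof}

For $g\in\Gamma$ put $\omega(g)=\cl\big((e_1g-e_1)/(1+i)\big)$. This is a homomorphism, because $\Gamma$ acts trivially on classes. For $0\le l\le3$, let $\chi_l(g)=-1$ if $l\in\omega(g)$, and $\chi_l(g)=1$ otherwise. We have $\xi s_{jk}=\xi-2(\xi,r)r$ for some $r\in L$ of class $\{j,k\}$, and $(e_1,r)=\bar r_2$, where here $r_2$ is the second entry of $r$. So \eqref{eq:cl} gives
\begin{equation}\label{eq:chi}
\chi_l(s_{jk})=-1\iff\{j,k\}=\{l,4\}.
\end{equation}
We set
\[
\Gamma'=\bigcap_{l=0}^3\ker\chi_l=\{g\in\Gamma\mid e_1g\equiv e_1\bmod2L\}.
\]
For $j=1,2,3$ the reflection $s_{0j}$ fixes $e_1$, since $g_{0,1}$, $g_{1,2}$, $g_{2,3}$ do.

Let $\Xi_1$ be the set of primitive isotropic $\xi\in\Z[i]^4$ with $\xi_1$ odd, and let $\Xi\subset\Xi_1$ be the subset defined by \eqref{eq:Xi}. A related description of the monodromy for eight points, of level $1+i$, is given in \cite{MY}.

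\begin{proposition}\label{prop:orbit}
We have $e_1\Gamma=\Xi_1$ and $e_1\Gamma'=\Xi$.
\end{proposition}
\begin{proof}
The unitary group of $L$ is discrete, so it contains the lattice $\Gamma$ with finite index. For isotropic $\xi\in L$ it contains the transvection $\xi'\mapsto\xi'+2i(\xi',\xi)\xi$. Hence $\xi$ defines a cusp of $\Gamma$. Since $iI_4\in\Gamma$, the primitive isotropic vectors of $L$ form at most five $\Gamma$-orbits. The class is constant on each orbit, and it takes five values on $e_1\hat\Gamma$. Therefore $e_1\Gamma$ consists of all primitive isotropic vectors in $e_1+(1+i)L$, and $e_1\Gamma'$ consists of all those in $e_1+2L$.

The first coset consists of the $\xi\in\Z[i]^4$ with $\xi_1$ odd and $\xi_3-\xi_4$ even, and the last condition follows from isotropy. As $\xi_1$ is odd, primitivity in $L$ and in $\Z[i]^4$ agree. This gives $\Xi_1$.

The second coset is defined by the conditions that $\xi_1\equiv1\bmod2$, that $\xi_2$ is even, and that $\xi_3,\xi_4$ are even and congruent modulo $2$. The condition on $\xi_3,\xi_4$ means that $4$ divides $|\xi_3|^2+|\xi_4|^2$. For isotropic $\xi$ with $\xi_1\equiv1\bmod2$, this means that $2$ divides $\Re\xi_2$. For even $\xi_2$, this says $\xi_2\equiv0\bmod2$.
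\end{proof}

\section{The Automorphic Forms and the Mean Generating Transformation}
\subsection{The forms}
For $p,p'\in\Z^4$ and $\tau$ in the Siegel upper half-space, put
\[
\vartheta_{p,p'}(\tau)=\sum_{k\in\Z^4+p/2}\exp(\pi i\,k\tau\,{}^tk+\pi i\,k\,{}^tp').
\]
The matrix $\tau(v)^\sharp$ of \cite[\S3.4]{MN} is invariant under scaling of $v$. For $v_1=1$ and $\Sigma=(v_3^2+v_4^2)/2$ it equals
\begin{equation}\label{eq:tau}
\tau(v)^\sharp=\begin{pmatrix}-i(v_2-\Sigma)&-\Sigma&-iv_3&-iv_4\\-\Sigma&-i(v_2+\Sigma)&v_3&v_4\\-iv_3&v_3&i&0\\-iv_4&v_4&0&i\end{pmatrix}.
\end{equation}
Let $T_0,T_1,T_2,T_3$ be the theta constants at $\tau(v)^\sharp$ with characteristics
\[
(0000,0000),\quad(1100,0000),\quad(0000,1100),\quad(1111,1111),
\]
each divided by $\vartheta_{00}(i)^2=\sqrt\pi/\varGamma(3/4)^2$. We define a holomorphic map on $\cB$, homogeneous of degree $-2$, by
\[
\bA=(A_0,A_1,A_2,A_3)=v_1^{-2}\,(T_0^2+T_1^2,\ T_0^2-T_1^2,\ T_2^2+T_3^2,\ T_2^2-T_3^2).
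\]
The mean generating transformation $R$ of \cite[\S4]{MN}, multiplied by $1-i$, is
\[
G=\begin{pmatrix}1&0\\0&2\end{pmatrix}\oplus\begin{pmatrix}1&-i\\-i&1\end{pmatrix}=g_{1,3}D,\qquad D=\operatorname{diag}(1,2,1-i,1-i).
\]
It preserves $v_1$, and it doubles $H$ and the Hermitian form. The matrix $g_{1,3}\in\hat\Gamma$ does not change the first two entries of a row, and it preserves $\Xi_1$.

\begin{fact}[{\cite[\S\S3.4, 5.1]{MN}}]\label{fact:MN}
If $v$ is a period vector of $\tilde x$, then $A_j(v)^2=x_4-x_j$ for $0\le j\le3$. For every $v\in\cB$, the quadruple $\bA(Gv)$ is a successor of $\bA(v)$.
\end{fact}
The first assertion is stated in \cite{MN} for $(x_0,x_4)=(0,1)$, as the Jacobi-type formula $T_0^2+T_1^2=F^2$ and the equalities $A_j^2/A_0^2=1-x_j$. The general case follows by homogeneity and analytic continuation. Comparing it with \eqref{eq:chi}, we obtain $A_j(gv)=\chi_j(g)A_j(v)$ for $g\in\Gamma$. The substitution $k_2\mapsto-k_2$ in the theta series gives $\bA(\bar v)=\overline{\bA(v)}$.

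\begin{lemma}\label{lem:cusp}
As $H(v)\to\infty$, we have $v_1^2\bA(v)\to\one$ uniformly. In particular, $(\bA(G^nv))_n$ is a mean sequence with limit $v_1^{-2}$ for every $v\in\cB$.
\end{lemma}
\begin{proof}
Let $v_1=1$. By \eqref{eq:tau},
\[
\Im(k\,\tau(v)^\sharp\,{}^tk)=H(v)(k_1^2+k_2^2)+\sum_{j=3,4}\big(k_j+\Im((k_2-ik_1)v_j)\big)^2 .
\]
So the terms with $(k_1,k_2)\neq0$ have a sum tending uniformly to zero. Hence $T_0,T_2\to1$ and $T_1,T_3\to0$.
\end{proof}

\begin{proposition}\label{prop:fibre}
The map $\bA$ is open, its image is $\C^4\setminus E$, and its fibres are the $\Gamma'$-orbits. Given $T>0$ and $\mu\ne0$, every $\ba\notin E$ close enough to $\mu\one$ equals $\bA(u)$ for some $u$ with $H(u)>T$.
\end{proposition}
\begin{proof}
If $\bA(v)=0$, then all $\bA(G^nv)$ vanish, contrary to Lemma~\ref{lem:cusp}. Thus $[A_0^2:\dots:A_3^2]$ is holomorphic on $\cB$, and it is the map of Fact~\ref{fact:DM}. Since $A_j^2$ has degree $-4$ and $iI_4\in\Gamma$, the map $(A_0^2,\dots,A_3^2)$ is a bijection from $\Gamma\backslash\cB$ onto $\C^4$ minus five lines. By \eqref{eq:chi}, $\Gamma$ realizes all sign changes of the $A_j$. So $\bA$ has image $\C^4\setminus E$. Its fibres are discrete, so it is open.

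A fibre over a point without zero entries is clearly a $\Gamma'$-orbit. If $\bA(v)=\bA(v')$ in general, openness provides $v^{(n)}\to v$ and $g_n\in\Gamma'$ with $g_nv^{(n)}\to v'$. The action is properly discontinuous, so $v'\in\Gamma'v$.

Finally, the image of $\{H>T\}$ is a punctured neighbourhood of a cusp, and this cusp is $[1:1:1:1]$ by Lemma~\ref{lem:cusp}. After scaling, we find $u$ with $H(u)>T$, $A_0(u)=a_0$ and $A_j(u)=\pm a_j$. For large $T$ both quadruples are right, so the signs are positive.
\end{proof}

\subsection{Lifting of mean sequences}
\begin{lemma}\label{lem:stab}
If $g\in\Gamma'$ and $e_1g=\pm e_1$, then $\bA(G^ngv)=\bA(G^nv)$ for all $n\ge0$ and $v\in\cB$.
\end{lemma}
\begin{proof}
We have $H(gv)=H(v)$. If this is large, both sides are right mean sequences with the same initial term, so they coincide. The identity theorem gives the rest.
\end{proof}

\begin{proposition}\label{prop:lift}
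Every mean sequence in $\C^4\setminus E$ with non-zero limit has the form $(\bA(G^nu))_n$ for some $u\in\cB$.
\end{proposition}
\begin{proof}
Take $N$ large. By Proposition~\ref{prop:fibre}, $\ba^{(N)}=\bA(u)$ with $H(u)$ large. The sequences $\ba^{(N+n)}$ and $\bA(G^nu)$ consist of right terms, so they coincide. It remains to decrease $N$ by one.

The holomorphic functions $C_j(u)=h_j(\bA(G^{-1}u))$ satisfy $C_0=A_0$ and $C_j^2=A_0^2-A_j^2$ for $j=1,2,3$. Hence $h_j(\ba^{(N-1)})=\pm C_j(u)$, with the positive sign for $j=0$. At period vectors we have $C_j^2=x_j-x_0$ for $j\ge1$. So $s_{0j}$ changes the sign of $C_j$ and fixes the other three functions. By Lemma~\ref{lem:stab}, replacing $u$ by $s_{0j}u$ does not alter the sequence $\bA(G^nu)$, $n\ge0$. We may therefore make all signs positive, and then $\ba^{(N-1)}=\bA(G^{-1}u)$.
\end{proof}

\section{A Ford Domain}
We set
\[
\cF=\{v\in\cB\mid |\xi v|\ge|v_1|\text{ for all }\xi\in\Xi_1\},
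\]
and define $\cF^\circ$ by the strict inequalities for $\xi_2\ne0$. The set $\cF^\circ$ is open, and $\Gamma\cF=\cB$ by Proposition~\ref{prop:orbit}. By \eqref{eq:re}, $\cF^\circ$ contains the connected set $\{H>1\}$, and replacing $v_2$ by $v_2-tv_1$ with $t>0$ strictly increases $|\xi v|$ when $\xi_2\neq0$. Hence $\cF^\circ$ is connected and dense in $\cF$.

\subsection{Shortest paths}
For $v\in\cB$, let $\ell(v)$ be the distance from $x_4$ to $\infty$ in the metric $|dz/w|/(\sqrt2\pi)$ of the configuration $\tilde x(\bA(v))$.

\begin{proposition}\label{prop:dist}
We have $\ell(v)=\min_{\xi\in\Xi_1}|\xi v|$.
\end{proposition}
\begin{proof}
At most three of the $x_j$ coincide. By H\"older's inequality on segments, the discs of radius $r$ about them have diameter $O(r^{1/4})$, uniformly for nearby configurations. The same holds for $\{|z|>1/r\}$. Elsewhere the metric varies continuously, so $\ell$ is continuous.

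If the $x_j$ are distinct, the metric is flat with cone angles $3\pi/2$ at the $x_j$ and $\pi/2$ at $\infty$. These are less than $2\pi$, so a shortest path is a simple straight arc with no cone point in its interior. By Lemma~\ref{lem:arc}, $\ell(v)=|\xi v|$ for some $\xi\in\Xi_1$. This persists for all $v$, by continuity and the estimate after \eqref{eq:re}.

Consequently $\cF^\circ$ is the disjoint union of the two relatively closed sets on which $\ell(v)=|v_1|$ and $\ell(v)\ge\min_{\xi_2\neq0}|\xi v|$. The first is not empty. Indeed, take $v$ with large $H$, $A_0(v)=1$ and $x=x(\bA(v))\in(0,1)^3$. The ray $[1,\infty)$ has length $F(x)$, which is $|v_1|$ by Proposition~\ref{prop:conv} and Lemma~\ref{lem:cusp}. So $\ell(v)=|v_1|$ on the connected set $\cF^\circ$, and hence on $\cF$. Both sides of the assertion are $\Gamma$-invariant.
\end{proof}

\subsection{An estimate for theta constants}
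Let $\vartheta(z)=\sum_{k\in\Z}e^{-\pi k^2+2\pi ikz}$, and put
\[
\psi(z)=e^{\pi iz^2/4}\,\frac{\vartheta(\frac{1+i}2z)}{\vartheta(0)},\qquad N(z)=|\psi(z)|e^{-\pi|z|^2/4}.
\]
Summing over $k_3,k_4$ and setting $\nu=(1-i)(k_2-ik_1)$, we obtain from \eqref{eq:tau}, for $v_1=1$,
\begin{equation}\label{eq:T}
T_e=\sum_{\nu\equiv e\bmod(1+i)}e^{\pi v_2|\nu|^2/2}\,\psi(\nu v_3)\psi(\nu v_4)\qquad(e=0,1).
\end{equation}
The term for $\nu$ has modulus $q^{|\nu|^2/2}N(\nu v_3)N(\nu v_4)$, where $q=e^{-\pi H(v)}$.

By Poisson summation, $\psi(iz)=\psi(z)$ and $N\le1$. The function $N$ is periodic under $(1+i)\Z[i]$, and the zeros of $\psi$ are simple and lie at the odd Gaussian integers. Thus the modulus of $\psi(1-z)e^{\pi z/2}$ is invariant under $z\mapsto iz$. Hadamard's theorem, applied to functions of $z^4$ of order $1/2$, gives
\[
\psi(z)=\prod_{\nu\text{ odd}}\Big(1-\frac{z^4}{\nu^4}\Big),\qquad \psi(1-z)=c_0\,e^{-\pi z/2}z\,\sigma(z),\qquad\sigma(z)=\prod_{\nu\neq0\text{ even}}\Big(1-\frac{z^4}{\nu^4}\Big).
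\]
Here $\nu$ is taken up to units, and $c_0=-\psi'(1)$ is real and non-zero. The sums $\sum|\nu|^{-4}$ for the two products are $\frac34$ and $\frac14$ of $\zeta_{\mathbb Q(i)}(2)=1.5067\ldots$. Since $|\log(1-t)|\le\frac43|t|$ for $|t|\le\frac14$, we get
\begin{equation}\label{eq:logs}
\begin{aligned}
|\log\psi(z)|&\le0.76\,m&&\text{if }m=\max(|\Re z|,|\Im z|)\le\tfrac12,\\
|\log\sigma(z)|&\le0.51\,|z|^4&&\text{if }|z|\le1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:est}
Let $v={}^t(1,\,-S+(1+i)\epsilon,\,i(1-\epsilon),\,v_4)\in\cB$ with $\epsilon\neq0$. Write $S=s+iy$, $\eta=\frac12-y$, $\alpha=\arg\epsilon$, $\beta=\arg S$ and $m=\max(|\Re v_4|,|\Im v_4|)$. Suppose that
\begin{enumerate}
\item[(a)] $0<y\le\frac12$ and $s\ge1.65+\eta/4$;
\item[(b)] $\pi/4+\beta/2\le\alpha\le\pi/2$ and $\Re\epsilon+\Im\epsilon\le y$;
\item[(c)] $m\le\Im\epsilon+\eta/2$.
\end{enumerate}
Then $T_1(v)/T_0(v)$ is not real.
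\end{lemma}
\begin{proof}
We have $|\epsilon|\le\frac12$, $m\le\frac12$ and $0<\beta<\frac13$. Moreover,
\[
\tfrac12|\epsilon|^2\le(\Im\epsilon)^2\le\tfrac12\Im\epsilon,\qquad \tfrac12|v_4|^2\le m^2\le\tfrac12\Im\epsilon+\tfrac14\eta .
\]
Therefore
\begin{equation}\label{eq:H}
H=H(v)=s-\tfrac12+\Im\epsilon-\tfrac12|\epsilon|^2-\tfrac12|v_4|^2\ge s-\tfrac12-\tfrac14\eta\ge1.15,
\end{equation}
so that $q<0.027$. By \eqref{eq:T}, $|T_0-1|\le(\sum_{n\in\Z} q^{n^2})^2-1\le4.12\,q$.

Put $c=|c_0|e^{-\pi/4}$. Then $N(1-z)=c|z\sigma(z)|e^{-\pi|z|^2/4}$, which is at most $c|z|$ for $|z|\le1$. By periodicity, $N(z)$ is at most $c$ times the distance from $z$ to the odd Gaussian integers. Hence $N(\nu v_3)\le c|\nu||\epsilon|$ for odd $\nu$. On the other hand, \eqref{eq:logs} gives
\[
N(v_3)N(v_4)\ge c|\epsilon|\exp(-0.032-\pi/16-0.38-\pi/8)>c|\epsilon|/3 .
\]
It follows that $T_1=4e^{\pi v_2/2}\psi(v_3)\psi(v_4)(1+\rho)$ with
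\[
|\rho|\le3\sum_\nu|\nu|q^{(|\nu|^2-1)/2}=3(2\sqrt5\,q^2+3q^4+\cdots)\le14q^2\le0.38\,q,
\]
where the sum is over the odd non-units up to units.

Since $\Im(v_2-\epsilon)=\Re\epsilon-y$, the argument of $T_1/T_0$ is congruent modulo $\pi$ to
\[
\Theta=\tfrac\pi2\eta+\big(\alpha-\tfrac\pi4\big)+\tfrac\pi2\Re\epsilon+\rho',\qquad|\rho'|\le0.07|\epsilon|+0.76\,m+5q .
\]
Clearly $\Theta<\pi$. By (c),
\[
\Theta\ge\eta+K-5q,\qquad K=\alpha-\tfrac\pi4+|\epsilon|\big(\tfrac\pi2\cos\alpha-0.76\sin\alpha-0.07\big).
\]
If $\alpha\le\pi/3$, the expression in parentheses is positive, so $K\ge\beta/2$. If $\alpha\ge\pi/3$, then $K\ge\alpha-\frac\pi4+\frac\pi4\cos\alpha-0.415$. This increases with $\alpha$ and exceeds $0.23>\beta/2$ at $\pi/3$. So $K\ge\beta/2$ in both cases. Finally, \eqref{eq:H} gives
\[
\tan\beta=\frac ys\ge\frac{1-2\eta}{2H+1+\eta/2}\ge\frac1{2H+1}-\eta,
\qquad\text{whence}\qquad
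\Theta\ge\frac12\arctan\frac1{2H+1}-5e^{-\pi H}.
\]
At $H=1.15$ the two terms on the right are $0.147\ldots$ and less than $0.135$, and their ratio increases with $H$. Thus $0<\Theta<\pi$.
\end{proof}

\subsection{The image of the Ford domain under $G$}
\begin{lemma}\label{lem:ford2}
Let $u\in G\cF$, and let $\xi\in L$ be isotropic. Then
\begin{equation}\label{eq:ford2}
|\xi u|\ge|u_1|\ \text{ if $\xi_1$ is odd},\qquad|\xi u|\ge\sqrt2\,|u_1|\ \text{ if }\xi_1\equiv1+i\bmod2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\xi'=\xi g_{1,3}\in L$, so that $\xi G=\xi'D$. In the first case $\xi'D$ is integral and isotropic with odd first entry. So it is a non-zero $\Z[i]$-multiple of an element of $\Xi_1$, and the definition of $\cF$ applies.

In the second case $\xi_1'\bar\xi_2'\in\Z[i]$, so $|\xi_3'|^2+|\xi_4'|^2\in2\Z$. This forces $\xi_3',\xi_4'\in\Z[i]$, since otherwise both are odd multiples of $1/(1+i)$ and the sum is an odd integer. The first argument then applies to $\xi'D/(1-i)$.
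\end{proof}

\begin{proposition}\label{prop:right}
The quadruple $\bA(u)$ is weakly right for every $u\in G\cF$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to a boundary point.}
Let $W$ be the component of $\{u\mid\bA(u)\text{ is right}\}$ containing all points with large $H$. Write $x=x(\bA(u))$. By Proposition~\ref{prop:conv}, Lemma~\ref{lem:cusp} and the identity theorem, $A_0(u)u_1^2=F(x)^2$ on $W$.

Let $Z$ be the set on which two points of $\tilde x(\bA(u))$ coincide or two of $x_1,x_2,x_3$ are real. It is a closed real analytic set of real codimension at least two. So $G\cF^\circ\setminus Z$ is connected and dense in $G\cF$, and it meets $W$. It suffices to show that it contains no boundary point $u$ of $W$.

Suppose that $u$ is such a point, scaled so that $A_0(u)=1$. Then one $x_j$ lies in $(1,\infty)$, the other two, $x_k$ and $x_l$, are not real, and $u_1^2$ is one of the two boundary values of $F^2$. Reflect in the origin and relabel the five points as
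\[
(z_0,z_1,z_2,z_3,z_4)=(-x_j,\,-1,\,-x_k,\,-x_l,\,0),\qquad z_0<z_1<z_4 .
\]
For this configuration and real $t$, put $f(t)=\frac1{\sqrt2\pi}\int_t^{-\infty}dz/w$, taken along the upper side of the real axis. Set
\[
Q=f(z_0),\qquad P=f(z_1),\qquad\epsilon=P-Q .
\]
From now on the only inequalities we use for $u$ are \eqref{eq:ford2}, and these also hold for $\bar u$. After complex conjugation if necessary, we may thus assume that $|P|=|u_1|$.

Any period vector $v$ of $(z_0,\dots,z_4)$ has the form $\zeta gu$ with $|\zeta|=1$ and $g\in\hat\Gamma$, where $g$ acts on classes by the relabelling. Put $\lambda(\xi)=(\xi g)_1$, a linear form from $L$ to $\Z[i]$. The point $0$ had the label $0$ and now has the label $4$. So by \eqref{eq:cl}, $\lambda(\xi)$ is odd exactly when $4\in\cl(\xi)$, that is, when $\xi_2\notin\Z[i]$. For isotropic $\xi\in L$, \eqref{eq:ford2} becomes
\begin{equation}\label{eq:ford3}
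|\xi v|\ge|P|\ \text{ if $\lambda(\xi)$ is odd},\qquad|\xi v|\ge\sqrt2\,|P|\ \text{ if }\lambda(\xi)\equiv1+i\bmod2 .
\end{equation}
In particular, $|Q|\ge|P|$ by Lemma~\ref{lem:arc}.

\emph{Step 2: the curve $f$ is convex.}
As $t$ increases, $\arg f'(t)$ jumps by $\pi/4$ at each of $z_0,z_1,z_4$. Each of $z_2,z_3$ contributes a strictly monotone function of total variation $\pi/4$. This function increases if the point lies in the lower half-plane, and decreases otherwise. If at most one of them lies in the lower half-plane, then $|\arg f'(t')-\arg f'(t)|<\pi/2$ for $t<z_0<t'<z_1$. This gives $\Re(\epsilon\bar Q)>0$ and $|P|>|Q|$, a contradiction. So both lie in the lower half-plane. Hence $f(\pm\infty)=0$, and $\arg f'$ increases strictly, by $5\pi/4$ in total.

Choose $v$ by moving $z_2,z_3$ from the interval $(z_1,z_4)$ into the lower half-plane, so that \eqref{eq:fv} remains valid. Divide $v$ and $f$ by $v_1=f(z_4)$; this preserves \eqref{eq:ford3}. With $S=(1+i)P$, the vector $v$ then has the form in Lemma~\ref{lem:est}. We use the notation of that lemma and verify its hypotheses.

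The four chords $Q$, $\epsilon$, $1-P$, $-1$ of the closed curve $f$ have arguments $\alpha_0<\alpha<\alpha_2<\pi$. Consecutive ones differ by more than $\pi/4$, and $\alpha_0>-\pi/4$. Hence $0<\alpha<\pi/2$ and $\pi/4<\alpha_2<3\pi/4$. It follows that $\alpha_0<\arg P<0$, so $0<\beta<\pi/4$ and $y>0$. Also $\Im((1+i)Q)>0$, which says $\Re\epsilon+\Im\epsilon<y$.

In the triangle $0,Q,P$, the angles at $P$ and $Q$ are $\alpha-\arg P$ and $\pi-\alpha+\alpha_0$. Thus $|Q|\ge|P|$ gives
\[
2\alpha\ge\pi+\alpha_0+\arg P>\pi/2+\beta,
\]
and (b) is proved. The number $1+i-S$ has argument $\alpha_2+\pi/4\in(3\pi/4+\beta/2,\pi)$. Therefore $y<1$ and
\begin{equation}\label{eq:s}
s-1>(1-y)\tan(\pi/4+\beta/2)\ge(1-y)(1+y/s).
\end{equation}

\emph{Step 3: the remaining inequalities.}
The number $\lambda(e_1)$ is even. Since $|e_1v|=1<|S|=\sqrt2|P|$, we have $\lambda(e_1)\equiv0\bmod2$ by \eqref{eq:ford3}. Consider the isotropic vectors
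\[
\xi=(1+i+in,\,-1,\,\xi_3,\,\xi_4),\qquad n\in\Z,\quad \xi_3,\xi_4\in\Z[i],\quad|\xi_3|^2+|\xi_4|^2=2 .
\]
Each is $(1+i)\xi'+ine_1$ with $\xi'\in L$ and $\xi_2'\notin\Z[i]$. Hence $\lambda(\xi)\equiv1+i\bmod2$, and $|\xi v|\ge|S|$.

For $(\xi_3,\xi_4)=(i-1,0)$ and $n=-1$ we have $\xi v=S-i$. So $y\le\frac12$, and \eqref{eq:s} reads $s>\frac32+\eta+(\frac14-\eta^2)/s$. For $0\le\eta\le\frac12$ we have
\[
\tfrac14-\eta^2\ge(0.15-0.75\eta)(1.65+\eta/4).
\]
Therefore $s\ge1.65+\eta/4$, and (a) is proved.

For $(\xi_3,\xi_4)=(i,i^p)$ we have $\xi v=S+in+v_3+i^pv_4$. Choose $p$ with $\Re(i^pv_4)=-m$, and then $n$ with $|\Im\xi v|\le\frac12$. The real part $s+\Im\epsilon-m$ of $\xi v$ is positive by \eqref{eq:re}, and
\[
(s+\Im\epsilon-m)^2\ge s^2+y^2-\tfrac14\ge s^2-\eta\ge(s-\eta/2)^2 .
\]
This proves (c).

By Lemma~\ref{lem:est}, $T_1/T_0$ is not real at $v$. But Fact~\ref{fact:MN} gives
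\[
\Big(\frac{2T_0T_1}{T_0^2+T_1^2}\Big)^2=1-\frac{A_1(v)^2}{A_0(v)^2}=\frac{z_1-z_0}{z_4-z_0}\in(0,1).
\]
So $T_1/T_0+T_0/T_1$ is real and of modulus greater than $2$, which forces $T_1/T_0$ to be real. This contradiction completes the proof.
\end{proof}

\section{Main Result}
\subsection{Expression of all limits through theta constants}
Proposition~\ref{prop:conv} gives convergence for all initial terms, and Lemma~\ref{lem:E} settles the initial terms in $E$. The \emph{multiplicity} of a mean sequence with non-zero limit is $2^\kappa$, where $\kappa$ is the number of pairs $(n,j)$ with $n\ge1$, $1\le j\le3$ and $a_j^{(n)}=0$. Thus a vanishing square root counts as two choices. The number $\kappa$ is finite by Proposition~\ref{prop:conv}.

\begin{theorem}\label{thm:all}
Let $\ba\in\C^4\setminus E$. There is $v\in\cB$ with $\bA(v)=\ba$, and for any such $v$ the following hold.
\begin{enumerate}
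\item The mean sequences from $\ba$ with non-zero limit are exactly the sequences $(\bA(G^ngv))_{n\ge0}$ with $g\in\Gamma'$. The limit $\mu$ of such a sequence satisfies
\[
\frac{a_0}\mu=\frac{\varGamma(3/4)^4}{\pi}\Big(\vartheta_{0000,0000}(\tau(gv)^\sharp)^2+\vartheta_{1100,0000}(\tau(gv)^\sharp)^2\Big).
\]
\item The sequence depends only on $\pm\xi$, where $\xi=e_1g$, and $\mu=(\xi v)^{-2}$. The set of non-zero limits from $\ba$ is
\[
\{(\xi v)^{-2}\mid\xi\in\Xi\}.
\]
\item Each sequence in \textup{(1)} arises from as many elements of $\Xi/\{\pm1\}$ as its multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
The existence of $v$ and the first assertion of (1) follow from Lemma~\ref{lem:cusp} and Propositions~\ref{prop:fibre} and~\ref{prop:lift}. The limit is $(gv)_1^{-2}$, so $a_0/\mu=(gv)_1^2A_0(gv)$, which is the stated formula. Lemma~\ref{lem:stab} and Proposition~\ref{prop:orbit} give (2).

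For (3), consider mean sequences $(\mathbf f_n)$ of holomorphic maps $\cB\to\C^4$ with $\mathbf f_0=\bA$. A map $\bA\circ\gamma$, where $\gamma$ is a product of $G$'s and elements of $\Gamma$, has exactly eight holomorphic successors. They are the maps $\bA\circ gG\gamma$ with $g\in\ker\chi_0$. Hence a numerical sequence of multiplicity $2^\kappa$ is the value at $v$ of exactly $2^\kappa$ holomorphic sequences.

Each $\pm\xi$ gives a holomorphic sequence $(\bA\circ G^ng)_n$. Different $\pm\xi$ give different ones, as their limit functions differ. Conversely, let $(\mathbf f_n(v))$ have non-zero limit, and choose $n_0$ such that $\mathbf f_n(v)$ is right for $n\ge n_0$. On a connected neighbourhood $V$ of $v$ the map $\mathbf f_{n_0}$ is right. The later $\mathbf f_n$ are its right iterates on $V$, since they are so at $v$. By (1), at each point of $V$ the sequence agrees with the sequence of some $\xi\in\Xi$. By Baire's theorem one $\xi$ serves on an open set, and hence everywhere.
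\end{proof}

\subsection{The largest limit}
Let $M(\ba)$ be the largest modulus of a limit from $\ba\notin E$. It is attained, by Theorem~\ref{thm:all} and the estimate after \eqref{eq:re}. We call a mean sequence from $\ba$ \emph{maximal} if its limit has modulus $M(\ba)$.

\begin{theorem}\label{thm:max}
Let $\ba\in\C^4\setminus E$.
\begin{enumerate}
\item We have $M(\ba)=2\pi^2/d^2$, where
\[
d=\inf_\gamma\int_\gamma\frac{|dz|}{|z(z-h_0^2)(z-h_1^2)(z-h_2^2)(z-h_3^2)|^{1/4}}
\]
and $\gamma$ runs over all paths from $h_0^2$ to $\infty$.
\item In every maximal sequence, $\ba^{(n)}$ is weakly right for all $n\ge2$.
\item The bound $n\ge2$ is optimal. For $\ba$ in a non-empty open set, no maximal sequence has $\ba^{(1)}$ weakly right.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The computation at the end of the proof of Proposition~\ref{prop:orbit} shows that $\xi_3,\xi_4$ are even for $\xi\in\Xi$. Hence $\xi\mapsto\xi D$ maps $\{\xi\in\Xi_1\mid\xi_1\equiv1\bmod2\}$ onto $\Xi$, and so does $\xi\mapsto\xi G$. Every element of $\Xi_1$ has a unit multiple in the former set. Therefore
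\[
M(\ba)^{-1/2}=\min_{\xi\in\Xi_1}|\xi Gv|=\ell(Gv)=\frac d{\sqrt2\pi}
\]
by Proposition~\ref{prop:dist}. In particular, $M$ is continuous.

(2) Write the sequence as $(\bA(G^nv))_n$. By the last display, it is maximal exactly when $Gv\in\cF$. So $\ba^{(2)}$ is weakly right by Proposition~\ref{prop:right}. A tail of a maximal sequence is maximal, which gives the claim for all $n\ge2$.

(3) Suppose that $h_0\neq0$ and that $x=(h_j^2/h_0^2)_{j=1,2,3}$ lies in $(\C\setminus[1,\infty))^3$. Then $\ba$ has exactly one weakly right successor, and it is right. If a maximal sequence passes through it, then all its later terms are right by (2) and Proposition~\ref{prop:conv}, so $M(\ba)=|h_0|/|F(x)|^2$.

Now fix $\ba_*$ with $h_0=1$, $x_1>1$, and $x_2,x_3$ distinct points of the upper half-plane. Define $Q$ and $\epsilon$ as in the proof of Proposition~\ref{prop:right}, with $j=1$. The two boundary values of $F$ at $\ba_*$ have moduli $|Q+\epsilon|$ and $|Q-i\epsilon|$. Since $\pi/4<\arg(\epsilon/Q)<3\pi/4$, the first is strictly smaller. Approaching $\ba_*$ from the corresponding side, we obtain $M(\ba_*)\ge|Q+\epsilon|^{-2}$. By continuity, $M(\ba)>|h_0|/|F(x)|^2$ for all $\ba$ near $\ba_*$ on the other side.
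\end{proof}

For $\ba$ outside a real algebraic hypersurface, each of its eight successors has a right successor. For such $\ba$, part (2) shows that a largest limit is found among eight explicit numbers: make the first choice in every possible way, and all later choices right.

\subsection{Power sums of the limits}
\begin{corollary}
For each integer $k\ge4$, the sum $S_k(\ba)=\sum\mu^k$ over all mean sequences from $\ba\notin E$ with non-zero limit, counted with multiplicity, converges absolutely. It is a symmetric homogeneous polynomial in $\ba$ of degree $k$. In particular, for any successor $\ba'$ of $\ba$,
\[
S_4(\ba)=\frac16\sum_{0\le j<l\le3}a_j'^2a_l'^2 .
\]
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:all}, $S_k(\bA(v))=\frac12\sum_{\xi\in\Xi}(\xi v)^{-2k}$. There are $O(T^{6+\varepsilon})$ integral isotropic vectors of norm at most $T$, since $\xi_1,\xi_2,\xi_3$ determine $|\xi_4|^2$. So the series converges absolutely and locally uniformly.

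By Proposition~\ref{prop:fibre} and Riemann's extension theorem, $S_k$ is holomorphic on $\C^4\setminus E$. It extends to $\C^4$ by Hartogs' theorem, and it is homogeneous of degree $k$, so it is a polynomial. It is symmetric, because permuting the entries of $\ba$ only permutes $a_1',a_2',a_3'$. Taking $v={}^t(1,-t,0,0)$ with $t\to\infty$, we get $S_k(\one)=1$.

Sorting the sequences by their second term gives $S_4(\ba)=\sum S_4(a_0',\pm a_1',\pm a_2',\pm a_3')$. Hence
\[
S_4(\ba)=c\sum_j a_j'^4+c'\sum_{j<l}a_j'^2a_l'^2,\qquad c=8S_4(1,0,0,0).
\]
At $\ba=(1,0,0,0)$ this yields $c/8=c/256$, so $c=0$. At $\ba=\one$ it yields $c'=1/6$.
\end{proof}

\end{document}
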